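# Finitely many equilibrium states and quenched large deviations for noisy diffeomorphisms in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study independent random $C^2$ diffeomorphisms of a closed $d$-manifold whose two-point motion has a suitably bounded density. Every $C^2$ diffeomorphism has arbitrarily small random perturbations of this kind. If the fiber topological entropy is positive, we prove that ergodic measures of maximal fiber entropy exist and are finite in number. If the one-point motion is also irreducible, there are at most $d-1$ of them, and exactly one for surface maps and for symplectic maps. The same holds for potentials that are merely continuous in the fiber variable and whose equilibrium states have positive entropy. No hyperbolicity, expansiveness, specification or volume preservation is assumed. We deduce that the quenched level-2 large deviation rate of volume equals the sum of the positive Lyapunov exponents minus the fiber entropy at every mixture of positive-entropy ergodic measures with a common index.

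## 1. Introduction

### 1.1. Equilibrium states and large deviations for random diffeomorphisms

Large deviation lower bounds at non-ergodic measures are usually obtained in one of two ways. One glues orbit segments by specification, as Young did [Yo], or one proves uniqueness of equilibrium states, as in Kifer's criterion [Ki]. For random systems, Gundlach and Kifer [GK] derived uniqueness from expansiveness and specification. Liu, Zhou and Zhou [LZZ] recently derived quenched level-2 estimates from fiber specification, and applied them to systems that are Anosov and topologically mixing on fibers. Uniqueness is also known for several classes of random maps with expansion [AFGV, SSV].

A general diffeomorphism has none of these properties. Measures of maximal entropy exist in class $C^\infty$ [Ne] but may fail to exist in finite smoothness [Bu]. Buzzi, Crovisier and Sarig [BCS] proved Newhouse's conjecture that a $C^\infty$ surface diffeomorphism of positive entropy has finitely many ergodic ones. In higher dimension this is false, as the product of an Anosov map and the identity shows. Burguet, Liao and Tong [BLT] obtain finiteness for $C^\infty$ diffeomorphisms whose entropy exceeds the second largest exterior growth rate, and Dong and Qiao [DQ] treat certain skew products.

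We show that nondegenerate noise can replace all these structural assumptions.

### 1.2. Setting and main results

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$. We write $|x-y|$ for the distance, and $\mathrm{vol}$ or $dx$ for the normalized volume. Let $\nu$ be a Borel probability on a compact metric space $\mathcal A$, and let $a\mapsto f_a\in\mathrm{Diff}^2(M)$ be continuous. Put $\Omega=\mathcal A^{\mathbb Z}$ and $\mathbb P=\nu^{\mathbb Z}$, let $\theta$ be the shift, and set
$$F_\omega=f_{\omega_0},\qquad \Theta(\omega,x)=(\theta\omega,F_\omega x),\qquad F^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}.$$
Birkhoff sums are denoted by $S_n\psi$, and $\mathcal E_n(\omega,x)=\frac1n\sum_{j<n}\delta_{\Theta^j(\omega,x)}$.

Let $\mathcal I$ be the compact set of $\Theta$-invariant probabilities with marginal $\mathbb P$, and let $h(\rho)$ be the fiber entropy of $\rho\in\mathcal I$. By the variational principle [KL], the fiber topological pressure of a continuous $\psi$ is
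$$\pi(\psi)=\sup_{\rho\in\mathcal I}\{h(\rho)+\rho(\psi)\}.$$
It is finite, since the maps are uniformly Lipschitz. A maximizer is an *equilibrium state*.

We use two conditions on the noise.

**(H1)** There is $C_0$ such that, for all $x\ne y$, the law of $(f_ax,f_ay)$ has a density on $M\times M$ bounded by $C_0|x-y|^{-d}$.

**(H2)** There are $\ell\ge1$ and $c>0$ such that $\mathbb P\{F^\ell_\omega x\in U\}\ge c\,\mathrm{vol}(U)$ for all $x$ and all Borel sets $U$.

A bounded Borel function $\psi$ on $\Omega\times M$ is *admissible* if
$$\sum_{R\ge0}\sup\{|\psi(\omega,x)-\psi(\omega',x)|:\ x\in M,\ \omega_j=\omega'_j\text{ for }|j|\le R\}<\infty .$$
This imposes no regularity in $x$. Every continuous function of $(\omega_0,x)$ is admissible, and the continuous admissible functions are dense in $C(\Omega\times M)$.

If an ergodic $\rho\in\mathcal I$ has $u$ positive and $z$ zero Lyapunov exponents, counted with multiplicity, its *index set* is $J(\rho)=\{u,\dots,u+z\}$.

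**Theorem 1.** *Assume (H1).*

(a) *Every continuous $\psi$ has an equilibrium state.*

(b) *There is $N_0<\infty$, depending only on the random system, such that every continuous admissible $\psi$ with*
$$\max_{\rho\in\mathcal I}\rho(\psi)<\pi(\psi)\tag{1.1}$$
*has at most $N_0$ ergodic equilibrium states.*

(c) *If (H2) also holds, the ergodic equilibrium states of such a $\psi$ have pairwise disjoint index sets, contained in $\{1,\dots,d-1\}$. In particular there are at most $d-1$ of them.*

Condition (1.1) says exactly that no equilibrium state has zero entropy. For $\psi=0$ it says that the fiber topological entropy is positive.

**Corollary 1.1.** *Assume (H1) and (H2). Suppose that $d=2$, or that the maps $f_a$ preserve a common symplectic form. Then every continuous admissible $\psi$ satisfying (1.1) has exactly one equilibrium state.*

The proof passes through the growth of $k$-dimensional volume.

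**Theorem 2.** *Assume (H1). For continuous $\psi$ and $0\le k\le d$, the limit*
$$P_k(\psi)=\lim_{n\to\infty}\frac1n\log\int_M\|\wedge^kD_xF^n_\omega\|\,e^{S_n\psi(\omega,x)}\,dx$$
*exists almost surely and is not random, and $\pi(\psi)=\max_kP_k(\psi)$.*

*If moreover (H2) holds, $\psi$ is admissible, $1\le k\le d-1$ and $P_k(2\psi)<2P_k(\psi)$, then $P_k$ is Gateaux differentiable at $\psi$.*

For $\rho\in\mathcal I$ put
$$\lambda_{(k)}(\rho)=\inf_n\frac1n\int\log\|\wedge^kDF^n_\omega\|\,d\rho,\qquad I(\rho)=\max_{0\le k\le d}\lambda_{(k)}(\rho)-h(\rho),$$
and put $I=+\infty$ outside $\mathcal I$. Let $\mathcal I_+$ consist of those $\rho\in\mathcal I$ for which there is $k$ such that almost every ergodic component has positive entropy and has $k$ in its index set. If $\rho$ is ergodic or lies in $\mathcal I_+$, then $I(\rho)$ is the integrated sum of the positive exponents minus $h(\rho)$.

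**Theorem 3.** *Assume (H1) and (H2). For almost every $\omega$, and for all closed sets $K$ and open sets $G$ of probabilities on $\Omega\times M$,*
$$\limsup_n\frac1n\log\mathrm{vol}\{x:\mathcal E_n(\omega,x)\in K\}\le-\inf_KI,$$
$$\liminf_n\frac1n\log\mathrm{vol}\{x:\mathcal E_n(\omega,x)\in G\}\ge-\inf\{I(\rho):\rho\in G\cap\mathcal I,\ \rho\text{ ergodic or in }\mathcal I_+\}.$$

### 1.3. Contributions and relation to previous work

The main results are parts (b) and (c) of Theorem 1. They give the conclusion of Newhouse's conjecture for noisy systems in every dimension and in class $C^2$. They count all equilibrium states, including any with zero exponents, to which symbolic coding and homoclinic classes do not apply.

Compared with [LZZ], the driving system is more special and the fiber dynamics is unrestricted. Theorem 3 is not a full large deviation principle. Its lower bound omits mixtures with zero-entropy components and mixtures with no common index. We also do not prove that the equilibrium states are hyperbolic.

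Differentiability comes from a domain-wall argument, in the spirit of Landau's argument against phase transitions in one dimension. If the pressure had a corner, we could favor either of two phases by a field of size $t$, and allow switches between the two fields with weight $\gamma t$. An orbit-by-orbit estimate shows that switching adds at most about $\gamma^2t$ to the pressure. The noise, on the other hand, joins the two phases often enough to add at least $c\gamma t$. A telescoping sum reduces the second bound to one junction at a time, so no orbit with many junctions has to be constructed.

Several ingredients are borrowed. The integrals defining $P_k$ are those of Przytycki [Pr] and Kozlovski [Ko]; see [KY] for random volume growth. Density hypotheses on the two-point motion were used by Ledrappier and Young [LY], and negative moments of the two-point distance by Baxendale and Stroock [BS]. The junction estimate is the second moment method behind Mattila's intersection theorem [Ma]. Estimate (4.1) is the integer case of a lemma of Falconer [Fa]. Lemma 3.2 adapts Steele's proof of Kingman's theorem [St]. Lemma 3.4 is a random version of bounds in [Pr, Yo], proved with Shilnikov's boundary value problem. Section 6 uses a variant of Pliss times.

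Section 2 gives examples and Section 3 contains preliminaries. Section 4 proves the pressure formula. Section 5 proves differentiability, using an auxiliary lemma whose proof is in Section 6. Section 7 proves Theorems 1 and 3 and the corollary.

## 2. Small random perturbations of an arbitrary diffeomorphism

Let $X_1,\dots,X_q$ be smooth vector fields such that

- the pairs $(X_i(x),X_i(y))$ span $T_xM\oplus T_yM$ whenever $x\ne y$;
- the pairs $(X_i(x),\nabla_vX_i)$ span $T_xM\oplus T_xM$ whenever $0\ne v\in T_xM$.

After embedding $M$ in a Euclidean space, one can take the tangential parts of a basis of the affine vector fields. On a symplectic manifold one can take the Hamiltonian fields of the monomials of degree at most three.

Let $g_a$ be the time-one map of $\sum a_iX_i$, with $a$ uniform in $[-\varepsilon,\varepsilon]^q$.

**Proposition 2.1.** *For every $f\in\mathrm{Diff}^2(M)$ and all small $\varepsilon>0$, the maps $f_a=g_a\circ f$ satisfy (H1). If $f$ is chain transitive, for example if it preserves volume, they also satisfy (H2).*

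*Proof.* For nearby $x\neq y$ consider, in a chart, the map
$$a\mapsto\bigl(g_ax,\ (g_ay-g_ax)/|x-y|\bigr).$$
For other pairs consider $a\mapsto(g_ax,g_ay)$. These maps have uniformly bounded second derivatives. By the spanning conditions and compactness, each has a uniformly invertible derivative at $0$ in some $2d$ of the coordinates $a_i$. For small $\varepsilon$ each is therefore injective in these coordinates, with Jacobian bounded below. So the image laws have uniformly bounded densities. This is (H1) for $g_a$, and composing with $f$ changes only the constant.

Likewise the law of $f_ax$ dominates a fixed multiple of volume on a ball of fixed radius about $fx$. A chain transitive map of a connected manifold is chain mixing. Hence any two points are joined by a fine pseudo-orbit of one common length, which gives (H2). ∎

Thus Theorem 1(a,b) applies to arbitrarily small random perturbations of every $C^2$ diffeomorphism. Theorems 1(c) and 3 apply to those of every conservative one, and Corollary 1.1 applies to Hamiltonian perturbations of every symplectic one.

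## 3. Preliminaries

From now on (H1) is assumed. Let $\Lambda\ge2$ be a Lipschitz constant for all $f_a^{\pm1}$. Constants $C,c>0$ may change from line to line and may depend on the potentials involved.

### 3.1. Consequences of the two-point condition

**Lemma 3.1.** *Let $\ell\ge1$ and $g=F^\ell_\omega$.*

(a) *Condition (H1) holds, with other constants, for $g$ and for $f_a^{-1}$.*

(b) *The law of $gx$ has density at most $C$, uniformly in $x$ and $\ell$.*

(c) *Let $1\le k\le d-1$, let $E\subset T_xM$ be a $k$-plane, and let $E'$ be a Borel field of $(d-k)$-planes. Call $g$ $\varepsilon$-transverse at $x$ if $\mathrm{dist}(D_xg\,v,E'(gx))\ge\varepsilon$ for all unit $v\in E$. Then for Borel $U$,*
$$\mathbb P\{gx\in U,\ g\text{ is not }\varepsilon\text{-transverse at }x\}\le C_\ell\,\varepsilon\,\mathrm{vol}(U).$$

(d) *For $n\ge3$, the law of $F^n_\omega x$ has a density $p_n(x,y)$ that is continuous on $M\times M$.*

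*Proof.* (a) For $g$, condition on the first $\ell-1$ maps. For the inverse, let $\alpha,\beta\ge0$ be continuous on $M^2$. A change of variables and (H1) give
$$\mathbb E\iint\beta(x,y)\,\alpha(f_a^{-1}x,f_a^{-1}y)\le C\,\mathbb E\iint\alpha(x,y)\,\beta(f_ax,f_ay)\le C\iint\alpha\cdot\iint\frac{\beta(x,y)}{|x-y|^{d}},$$
because $f_a$ changes distances by at most the factor $\Lambda$. Let $\beta$ concentrate at a pair of distinct points.

(b) Apply (H1) to the last map, with a second point at distance at least $\frac12\operatorname{diam}M$.

(c) Let $v$ be a unit vector. Apply (a) to $x$ and $\exp_x(sv)$, rescale, and let $s\to0$. This shows that $(gx,D_xg\,v)$ has a bounded density on $TM$. The set
$$\{(y,w):y\in U,\ |w|\le\Lambda^\ell,\ \mathrm{dist}(w,E'(y))\le2\Lambda^\ell\varepsilon\}$$
has measure at most $C\varepsilon^k\mathrm{vol}(U)$. Sum over an $\varepsilon$-net of the unit sphere of $E$, which has at most $C\varepsilon^{1-k}$ points.

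(d) By (b), $x\mapsto p_1(x,\cdot)$ is weakly continuous in $L^2$, and the transition operator has a bounded kernel, hence is compact. So $x\mapsto p_{n-1}(x,\cdot)$ is norm continuous for $n\ge3$. By (b) for the inverse maps, the measure $U\mapsto\mathbb E[1_U(f_a^{-1}y)|\det D_yf_a^{-1}|]$ has a bounded density $\tilde p_y$, which is weakly continuous in $y$. Then $p_n(x,y)=\langle p_{n-1}(x,\cdot),\tilde p_y\rangle$ is continuous. ∎

### 3.2. Partition functions

Fix $k$, an admissible $\psi$ and a letter $a_*\in\mathcal A$. For an integer interval $I=[a,b)$, let $F_I=F^{b-a}_{\theta^a\omega}$. Let $\omega^I$ equal $\omega$ on $I$ and $a_*$ elsewhere. Define
$$w_I^\psi(x)=\|\wedge^kD_xF_I\|\exp\sum_{j\in I}\psi(\theta^j\omega^I,F_{[a,j)}x),\qquad Z_I(\psi)=\int w_I^\psi\,dx .$$
These depend on $\omega$ only through $\omega|_I$. We omit $\psi$ when it is clear.

By admissibility, replacing $\omega^I$ by $\omega$ changes $w_I$ by a bounded factor. Adding or deleting an end index of $I$ changes the weight of an orbit, and also $Z_I$, by a bounded factor. Moreover
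$$w_{[a,c)}(x)\le C\,w_{[a,b)}(x)\,w_{[b,c)}(F_{[a,b)}x).\tag{3.1}$$

Let $Q\subset[0,n)$, and let $I_1,\dots,I_r$ be the maximal intervals of $[0,n)\setminus Q$. Let $W_i\ge0$ be functions of $x$ and $\omega|_{I_i}$. Integrate the letter preceding each $I_i$, from the last to the first. Lemma 3.1(b) gives
$$\mathbb E\Bigl[\int\prod_iW_i(F_\omega^{\min I_i}x)\,dx\ \Big|\ \omega_j,\ j\notin Q\Bigr]\le C^{\#Q}\prod_i\int W_i\,dx.\tag{3.2}$$

**Lemma 3.2.** *The sequence $\frac1n\log Z_{[0,n)}(\psi)$ converges almost surely and in $L^1$ to a constant $P_k(\psi)$.*

*Proof.* The sequence is bounded. Its lower limit is shift invariant, so it equals a constant $P$ almost surely.

Fix a small $\varepsilon>0$. By (3.1) and (3.2), $Z_{[0,n)}/\prod_iZ_{I_i}$ has mean at most $C^{\#Q}$. Apply Markov's inequality, sum over all $Q$ with $\#Q\le3\varepsilon n$, and use the Borel–Cantelli lemma. Almost surely, for all large $n$ and all such $Q$,
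$$\log Z_{[0,n)}\le\sum_i\log Z_{I_i}+\eta(\varepsilon)n,$$
where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$.

Choose $L$ such that, with probability greater than $1-\varepsilon$, some $l\in[1/\varepsilon,L]$ satisfies $\log Z_{[0,l)}\le(P+\varepsilon)l$. Scan $[0,n)$ from the left. At position $a$, if $a+L<n$ and such an $l$ exists for $\theta^a\omega$, keep the interval $[a,a+l)$ and put $a+l$ into $Q$. Otherwise put $a$ into $Q$. Continue from the next index. By Birkhoff's theorem, $\#Q\le3\varepsilon n$ for large $n$. So the upper limit is at most $P+C\varepsilon+\eta(\varepsilon)$. ∎

By uniform approximation, the limit in Theorem 2 exists for all continuous $\psi$. Note that $P_0(0)=P_d(0)=0$. For $\rho\in\mathcal I$ put
$$e_k(\rho)=\inf_{\psi\in C(\Omega\times M)}\{P_k(\psi)-\rho(\psi)\}.$$
This function is upper semicontinuous.

**Lemma 3.3.** *The functional $P_k$ has a tangent at every continuous $\psi$. Every tangent is a measure $\mu\in\mathcal I$ with $P_k(\psi)=e_k(\mu)+\mu(\psi)$.*

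*Proof.* The functional is convex and Lipschitz, so tangents exist by the Hahn–Banach theorem, and they satisfy the stated equality. Since $P_k$ is monotone, tangents are positive. For continuous $\chi(\omega,x)$ and $g(\omega)$ we have $P_k(\psi+g+\chi\circ\Theta-\chi)=P_k(\psi)+\mathbb Eg$. Hence tangents are invariant and have marginal $\mathbb P$. ∎

**Time reversal.** Put $\omega_j^*=\omega_{-1-j}$, use the maps $f_a^{-1}$, and set $\psi^*(\omega^*,y)=\psi(\Theta^{-1}(\omega,y))$. The reversed system satisfies (H1), and $\psi^*$ is admissible. We have $\|\wedge^{d-k}B^{-1}\|=\|\wedge^kB\|/|\det B|$. So the reversed weight of degree $d-k$ on $[0,n)$, multiplied by volume and pushed forward $n$ reversed steps, equals $w_{[-n,0)}\,\mathrm{vol}$. In particular $P^*_{d-k}(\psi^*)=P_k(\psi)$.

### 3.3. A lower bound at ergodic measures

We use the random Katok formula (see [Zh] and [LZZ, Section 3.4]). Let $\rho\in\mathcal I$ be ergodic, with fiber measures $\rho_\omega$. Let $s(\omega,n,\delta)$ be the least number of $(\omega,n,\delta)$-Bowen balls covering a set of $\rho_\omega$-measure at least $\frac12$. Then almost surely
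$$h(\rho)=\lim_{\delta\to0}\liminf_n\tfrac1n\log s(\omega,n,\delta).$$

**Lemma 3.4.** *Let $\rho\in\mathcal I$ be ergodic, let $k\in J(\rho)$, and let $G$ be an open neighborhood of $\rho$. Almost surely,*
$$\liminf_n\frac1n\log\int_{\{\mathcal E_n\in G\}}\|\wedge^kDF^n_\omega\|\,dx\ge h(\rho).$$
*Consequently $P_k(\psi)\ge h(\rho)+\rho(\psi)$ if $\psi$ is continuous, or admissible and lower semicontinuous. If $h(\rho)>0$, then $J(\rho)\subset\{1,\dots,d-1\}$.*

*Proof.* Let $B_n(x,\delta)=\{y:|F^j_\omega y-F^j_\omega x|<\delta,\ 0\le j\le n\}$. We first show that for $\rho$-almost every $(\omega,x)$ and every small $\delta$,
$$\int_{B_n(x,\delta)}\|\wedge^kDF^n_\omega\|\,dy\ge e^{-o(n)}.\tag{3.3}$$

In exponential charts along the orbit, the $j$th map is $v\mapsto A_jv+R_j(v)$ with $|R_j(v)|\le C|v|^2$. Put $A_{ij}=A_{j-1}\cdots A_i$. Split the zero-exponent Oseledets space at $x$ as $V\oplus V'$, with $\dim(E^u\oplus V)=k$. Let $E_j$ and $E_j'$ be the images of $E^u\oplus V$ and $V'\oplus E^s$ at time $j$, and let $\Pi_j,\Pi_j'$ be the associated projections. The tempered estimates in Oseledets' theorem [Ar, Chapter 4] give $K=K_n=e^{o(n)}$, $K\geq 1$, such that
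$$\|A_{ij}\Pi_i'\|\le K,\qquad\|A_{ij}^{-1}\Pi_j\|\le K\qquad(0\le i\le j\le n).$$

Let $r=K^{-3}n^{-2}$, and take $p\in E_0'$ and $q\in E_n$ of norm at most $r$. Consider the equations
$$v_j=A_{0j}p+A_{jn}^{-1}q+\sum_{i<j}A_{i+1,j}\Pi'_{i+1}R_i(v_i)-\sum_{j\le i<n}A_{j,i+1}^{-1}\Pi_{i+1}R_i(v_i),\qquad0\le j\le n.$$
For large $n$ the right side maps $\{\max_j|v_j|\le3Kr\}$ into itself, so Brouwer's theorem gives a solution. It is an orbit with $\Pi_0'v_0=p$ and $\Pi_nv_n=q$, and it starts in $B_n(x,\delta)$.

Hence $\Pi_n\circ F^n_\omega$ maps the part of $p+E_0$ lying in $B_n(x,\delta)$ onto a set containing the $r$-ball of $E_n$. By the area formula, the integral of $\|\wedge^kDF^n_\omega\|$ over this slice is at least $cK^{-k}r^k$. Integrating in $p$ gives the lower bound $cK^{-2d}r^d$, which proves (3.3).

Now fix $\varepsilon>0$ and a small $\delta$. Consider the points $x$ for which the integral over $B_n(x,\delta/2)$ is at least $e^{-\varepsilon n}$ and $\mathcal E_n\in G$ on this whole ball. By (3.3) and Birkhoff's theorem, their $\rho_\omega$-measure tends to $1$. A maximal $(\omega,n,\delta)$-separated subset has at least $s(\omega,n,\delta)$ points, and the corresponding $\delta/2$-balls are disjoint. This proves the first assertion.

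For the second, take $G=\{\mu:\mu(\psi)>\rho(\psi)-\varepsilon\}$. The third follows from $P_0(0)=P_d(0)=0$. ∎

### 3.4. Communicating classes

Call an open set $\mathcal C\subset M$ *primitive* if for every compact $K\subset\mathcal C$ there are $\ell$ and $c>0$ with
$$\mathbb P\{F^\ell_\omega x\in U\}\ge c\,\mathrm{vol}(U\cap K)\qquad(x\in K,\ U\text{ Borel}).$$
Condition (H2) says that $M$ is primitive. The $p$th iterate of our system, with alphabet $\mathcal A^p$, is again a system satisfying (H1).

**Lemma 3.5.** *There are $p\ge1$ and finitely many sets $\mathcal C_i$, primitive for the $p$th iterate, such that every $\Theta^p$-ergodic probability with marginal $\mathbb P$ is carried by some $\Omega\times\mathcal C_i$.*

*Proof.* Let $\rho\in\mathcal I$ be ergodic. Let $B\subset\Omega\times M$ be an open set that depends only on $\omega_0,\dots,\omega_{n-1}$ and $x$, and has $(\mathbb P\otimes\mathrm{vol})$-measure at most $\eta$, with $\eta$ small. By Lemma 3.1(b), visits to $B$ at $s$ prescribed times, at least $n+1$ apart, have probability at most $(C\eta)^s$. Therefore
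$$\mathbb E\,\mathrm{vol}\{\mathcal E_N(B)>\beta\}\le2^N(C\eta)^{\beta N/(n+1)}.$$
If $\beta<\rho(B)$, Lemma 3.4 shows that this volume is almost surely at least $e^{-CN}$ for large $N$, with $C$ independent of $\rho$. Hence
$$\rho(B)\log\frac1{C\eta}\le C(n+1).\tag{3.4}$$
Applying this to $B=\{p_n(x,F^n_\omega x)<\eta\}$ and letting $\eta\to0$, we get $p_n(x,F^n_\omega x)>0$ for all $n\ge3$, $\rho$-almost surely.

Write $x\to y$ if $p_n(x,y)>0$ for some $n\ge3$. By Lemma 3.1(d) this relation is open and transitive. The set $\{x:x\to x\}$ thus splits into open classes of mutually related points.

Along a $\rho$-typical orbit $(x_j)$ we have $x_{-3}\to x_0\to x_n$ for all $n\ge3$. By recurrence some $x_n$ is so close to $x_{-3}$ that $x_n\to x_0$. So $x_0$ lies in a class. The orbit returns to this class infinitely often, so all $x_n$ with $n\ge3$ lie in it. By ergodicity, $\rho$ is carried by one class. By (3.4) with $n=0$, the volume of this class is bounded below independently of $\rho$. Hence only finitely many classes carry measures.

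As for countable Markov chains, the period $\gcd\{n\ge3:p_n(x,x)>0\}$ is constant on each class. Let $p$ be a common multiple of the periods of these finitely many classes, and apply the argument above to the $p$th iterate.

A class of the iterate that carries a measure meets one of the original finitely many classes, as one sees by averaging the measure under $\Theta$. So it contains a point $z$ with $p_{np}(z,z)>0$ for all large $n$. The points of a compact subset $K$ of this class reach $z$, and are reached from $z$, in boundedly many steps of the iterate. Inserting loops at $z$ gives $p_{np}>0$ on $K\times K$ for large $n$. So the class is primitive. ∎

## 4. Proof of the pressure formula

The following estimate controls pairs of orbits that stay close.

**Lemma 4.1.** *Let $1\le k\le d-1$ and let $\psi$ be admissible. There is $C_1$ such that for every $L\ge2$ there is $\delta>0$ with the following property. Put $D_a=C_1L\,Z_{[a+1,a+L)}(2\psi)$ and $I=[0,jL)$. Let $\Delta$ be the event that the orbits of $x\ne y$ are $\delta$-close at the times $0,L,\dots,(j-1)L$. Then*
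$$\mathbb E\Bigl[1_\Delta\frac{w_I(x)\,w_I(y)}{|F_Ix-F_Iy|^k}\ \Big|\ \omega_i,\ i\notin L\mathbb Z\Bigr]\le\frac1{|x-y|^k}\prod_{i<j}D_{iL}.$$

By Lemma 3.2, $L^{-1}\mathbb E\log D_0\to P_k(2\psi)$ as $L\to\infty$.

*Proof.* By (3.1) and successive integration from the last block to the first, it suffices to treat $j=1$. Write $g=F_{[1,L)}$, $w=w_{[1,L)}$ and $r=|x-y|\le\delta$.

The pair $(x',y')=(f_{\omega_0}x,f_{\omega_0}y)$ has density at most $C_0r^{-d}$ and satisfies $r/\Lambda\le|x'-y'|\le\Lambda r$. If $\delta$ is small in terms of $L$, then $|gx'-gy'|\ge\frac12|D_{x'}g\,v|$, where $y'=\exp_{x'}v$. Using $2w(x')w(y')\le w(x')^2+w(y')^2$ and symmetry, we bound the expectation by
$$Cr^{-k}\int_Mw(x')^2\int_{\Lambda^{-1}\le|v|\le\Lambda}|D_{x'}g\,v|^{-k}\,dv\,dx'.$$

Let $B=D_{x'}g$ have singular values $\sigma_1\ge\dots\ge\sigma_d$. In singular coordinates put $z=(\sigma_1v_1,\dots,\sigma_kv_k)$. On the shell we have $|Bv|\ge\max(|z|,\sigma_d/\Lambda)$. Hence
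$$\int_{\Lambda^{-1}\le|v|\le\Lambda}\frac{dv}{|Bv|^k}\le\frac C{\sigma_1\cdots\sigma_k}\int_{|z|\le\Lambda\sigma_1}\frac{dz}{\max(|z|,\sigma_d/\Lambda)^k}\le\frac{CL}{\|\wedge^kB\|}.\tag{4.1}$$
Finally, $w^2/\|\wedge^kDg\|=w^{2\psi}_{[1,L)}$. ∎

**Proposition 4.2.** *We have $e_k(\rho)\le h(\rho)$ for all $\rho\in\mathcal I$ and $0\le k\le d$.*

*Proof.* For $k=0$ and $k=d$ we have $e_k\le P_k(0)=0$. Let $1\le k\le d-1$, and assume $e_k(\rho)>-\infty$.

Fix a continuous admissible $\psi$ and $\varepsilon>0$. Apply Lemma 4.1 to $\psi/2$, with $L$ so large that $\mathbb E\log D_0\le L(P_k(\psi)+\varepsilon)$. Take a finite partition $\xi$ of $M$ into sets of diameter less than $\delta$ whose boundaries are null for the $M$-marginal of $\rho$.

The entropy of $\xi$, given $\bigvee_{i\ge1}\Theta^{-i}\xi$ and $\omega$, is at most $h(\rho)$. By martingale convergence, there are $m$ and a finite partition $\zeta$ of $\Omega$ with null boundaries such that the entropy of $\xi$, given $\zeta\vee\bigvee_{i=1}^m\Theta^{-i}\xi$, is less than $h(\rho)+\varepsilon$. Perturb the corresponding conditional probabilities to strictly positive ones $q$, and put
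$$\varphi_0(\omega,x)=\log q\bigl(\xi(x)\mid\xi(F_\omega x),\dots,\xi(F^m_\omega x),\zeta(\omega)\bigr).$$
For a small perturbation, $\rho(\varphi_0)>-h(\rho)-\varepsilon$. The function $\varphi_0$ is bounded and $\rho$-almost everywhere continuous. So some continuous $\varphi\le\varphi_0$ also satisfies $\rho(\varphi)>-h(\rho)-\varepsilon$.

Fix $\omega$ and $n=jL$. The sum $S_n\varphi_0$ is constant on each atom $U$ of $\bigvee_{i<n+m}(F^i_\omega)^{-1}\xi$. Summing over the symbols from left to right gives $\sum_Ue^{S_n\varphi_0(U)}\le(\#\xi)^m$. By the Cauchy–Schwarz inequality,
$$\Bigl(\int w^{\psi/2}_{[0,n)}e^{S_n\varphi/2}\,dx\Bigr)^2\le(\#\xi)^m\sum_U\Bigl(\int_Uw^{\psi/2}_{[0,n)}\,dx\Bigr)^2.$$
Points in one atom stay $\delta$-close, and $\iint|x-y|^{-k}\,dx\,dy<\infty$. By Lemma 4.1, the conditional mean of the right side is at most $C\prod_{i<j}D_{iL}$. Jensen's inequality now gives
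$$2P_k\bigl(\tfrac12(\psi+\varphi)\bigr)\le P_k(\psi)+\varepsilon.$$
Hence $2e_k(\rho)\le P_k(\psi)-\rho(\psi)+h(\rho)+2\varepsilon$. Let $\varepsilon\to0$ and take the infimum over $\psi$. This gives $2e_k(\rho)\le e_k(\rho)+h(\rho)$. ∎

*Proof of Theorem 1(a) and of the first part of Theorem 2.* Lemma 3.4 and the ergodic decomposition give $\pi(\psi)\le\max_kP_k(\psi)$. If $\mu$ is a tangent to $P_k$ at $\psi$, then
$$P_k(\psi)=e_k(\mu)+\mu(\psi)\le h(\mu)+\mu(\psi)\le\pi(\psi).$$
So $\pi(\psi)=\max_kP_k(\psi)$, and a tangent for a maximizing $k$ is an equilibrium state. ∎

## 5. Proof of the differentiability of the pressure

Let $1\le k\le d-1$, let $\psi_0$ be continuous and admissible, and let $\mathcal C\subset M$ be open. For $A\ge0$ put
$$\psi_A(\omega,x)=\psi_0(\omega,x)-A\cdot1\{x\notin\mathcal C\text{ or }F_\omega x\notin\mathcal C\}.$$
This potential is admissible and lower semicontinuous. Throughout this section and the next we assume
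$$P_k(\psi_A)=P_k(\psi_0)=:P\ \text{ for all }A\ge0,\qquad P_k(2\psi_0)<2P.\tag{5.1}$$

**Proposition 5.1.** *If $\mathcal C$ is primitive and $A$ is large, then $t\mapsto P_k(\psi_A+t\varphi)$ is differentiable at $0$ for every continuous admissible $\varphi$.*

With $\mathcal C=M$, this shows that the tangent at $\psi_0$ is unique, which is the second part of Theorem 2.

### 5.1. Good times

For a finite measure $u$ on $M$, write $|u|=u(M)$ and $\mathcal J_k(u)=\iint|x-y|^{-k}\,du\,du$. From now on the weights $w_I$ refer to $\psi=\psi_A$.

A *$\tau$-family* is a sequence of random measures
$$u_b=(F^b_\omega)_*\bigl(w_{[0,b)}T_b\,\mathrm{vol}\bigr),\qquad b\ge0,$$
where $T_b>0$ is a Borel function of $\omega_0,\dots,\omega_{b-1}$ and $x$, with $T_0=1$ and
$$|\log T_b-\log T_a|\le\tau|b-a|+1.$$

**Lemma 5.2.** *For every large $A$ there are $\tau,c>0$ and a compact $K\subset\mathcal C$ with the following property. Call $b$ good if $\mathcal J_k(u_b)\le c^{-1}|u_b|^2$ and $u_b(K)\ge c|u_b|$. Then every $\tau$-family satisfies*
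$$\liminf_N\frac1N\sum_{b<N}\mathbb P\{b\text{ is good}\}\ge\frac9{10}.$$

The proof is in Section 6. It uses only (H1) and (5.1), so the lemma also applies to the reversed system, with $d-k$ in place of $k$.

### 5.2. The switching system

Suppose that Proposition 5.1 fails for $\varphi$. After an affine change of $\varphi$, the one-sided derivatives at $0$ are $-1$ and $+1$. Put $\varphi_\pm=\pm\varphi-1$. By convexity,
$$P\le P_k(\psi+t\varphi_\pm)\le P+o(t)\qquad(t\downarrow0).\tag{5.2}$$

Let $0<\gamma\le1$ and let $t>0$ be small. Define functions on $\Omega\times M$ by
$$T_0^\pm=1,\qquad T^\pm_{b+1}=e^{t\varphi_\pm\circ\Theta^b}\bigl(T_b^\pm+\gamma t\,T_b^\mp\bigr).$$
For $0\le b\le N$ put
$$Y_b^\pm=\int w_{[0,N)}\,T_b^\pm\exp\Bigl(t\sum_{j=b}^{N-1}\varphi_\pm\circ\Theta^j\Bigr)dx.$$
Let $H_b^\pm$ be the same integral with $T_b^\mp$ in place of $T_b^\pm$. Then
$$Y_{b+1}^\pm=Y_b^\pm+\gamma t\,H_b^\pm.\tag{5.3}$$
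We estimate $Y_N^\pm$ from above and from below.

### 5.3. Switching gains at most a quadratic amount

Fix $\varepsilon>0$. By (5.2) and Lemma 3.2, we can choose $t_0>0$ and then $m$ such that
$$\mathbb E\log\bigl(Z_{[0,m)}(\psi)+Z_{[0,m)}(\psi+t_0\varphi_+)+Z_{[0,m)}(\psi+t_0\varphi_-)\bigr)+C\le m(P+\varepsilon t_0).$$
Here $C$ is independent of $m$ and absorbs the constants in (3.1) and (3.2). Let $N$ be a multiple of $m$, and put
$$\Xi=\sum_{i<N/m}\bigl(|S_m\varphi|-m\bigr)^+\circ\Theta^{im}.$$
We have $e^{t_0(|S_m\varphi|-m)^+}\le1+e^{t_0S_m\varphi_+}+e^{t_0S_m\varphi_-}$. Apply (3.2), with $Q$ consisting of the last index of each block, and then Jensen's inequality. This gives
$$\mathbb E\log\int w_{[0,N)}e^{t_0\Xi}\,dx\le N(P+\varepsilon t_0).$$
By Hölder's inequality, for $t\le t_0$,
$$\mathbb E\log\int w_{[0,N)}e^{t\Xi}\,dx\le N(P+\varepsilon t)+o(N).$$

Over a block on which $S_m\varphi=S$, the vector $(T^+,T^-)$ is multiplied by
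$$\mathrm{Id}+t\begin{pmatrix}S-m&m\gamma\\ m\gamma&-S-m\end{pmatrix}+O_m(t^2).$$
The displayed symmetric matrix has largest eigenvalue
$$\sqrt{S^2+m^2\gamma^2}-m\le(|S|-m)^++m\gamma^2/2.$$
So, for small $t$, we have $\log T_N^\pm\le t\,\Xi+N(\gamma^2t/2+C_mt^2)+1$. Consequently
$$\mathbb E\log(Y_N^+Y_N^-)\le N\bigl(2P+\gamma^2t+2\varepsilon t+C_mt^2\bigr)+o(N).\tag{5.4}$$

### 5.4. Switching gains at least a linear amount

In this subsection all constants are independent of $\gamma$, of $N$, and of small $t$. Take a compact $K\subset\mathcal C$ that serves in Lemma 5.2 for both time directions, and take $\ell$ as in the definition of primitivity.

Let $\widetilde T_b^\pm(\omega,x)=T_b^\pm(\omega^{[0,b)},x)$. Each $T_b^\pm$ is a positive combination of terms $\exp(t\sum_{j<b}\varphi_{s_j}\circ\Theta^j)$, with signs $s_j$. By admissibility, $\widetilde T_b^\pm/T_b^\pm\in[e^{-Ct},e^{Ct}]$. For $b\le N-\ell$ define the past measures and future densities
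$$u^\pm=(F^b_\omega)_*\bigl(w_{[0,b)}\widetilde T^\pm_b\,\mathrm{vol}\bigr),\qquad u=\tfrac12(u^++u^-),\qquad v^\pm=w^{\psi+t\varphi_\pm}_{[b+\ell,N)}.$$
We identify $v^\pm$ with the measure $v^\pm\,\mathrm{vol}$.

As $b$ varies, $u$ is a $Ct$-family. Read backwards from time $N$, each of $v^\pm$ has the law of a $Ct$-family of the reversed system that does not depend on $N$. Let $\mathcal B_b$ be the event
$$\mathcal J_k(u)\le C|u|^2,\quad u(K)\ge c|u|,\quad\mathcal J_{d-k}(v^\pm)\le C|v^\pm|^2,\quad v^\pm(K)\ge c|v^\pm|.$$
By Lemma 5.2, $\sum_b\mathbb P(\mathcal B_b)\ge N/2$ for small $t$ and large $N$. The event $\mathcal B_b$ is determined by the letters outside $[b,b+\ell)$.

Condition on these letters, and assume that $\mathcal B_b$ holds. One of $u^\pm(K)$ is at least $u(K)$. By symmetry, suppose that $u^-(K)\ge u(K)$, and write $v=v^+$. We claim that
$$H_b^+\ge c\,Y_b^+\quad\text{with conditional probability at least }c.\tag{5.5}$$

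Let $g=F_{[b,b+\ell)}$. At a point $x$ of time $b$, let $E(x)$ be spanned by the images of the $k$ most expanded singular directions of $DF_{[0,b)}$. At a point $y$ of time $b+\ell$, let $E'(y)$ be spanned by the $d-k$ least expanded singular directions of $D_yF_{[b+\ell,N)}$. Choose these planes measurably.

Suppose that $g$ is $\varepsilon_0$-transverse at $x$. Then $D_xg$, followed by the orthogonal projection onto $E'(gx)^\perp$, has determinant at least $\varepsilon_0^k$ on $E(x)$. Along the orbit through $x$ we therefore have
$$\|\wedge^kDF_{[0,N)}\|\ge\varepsilon_0^k\,\|\wedge^kDF_{[0,b)}\|\,\|\wedge^kDF_{[b+\ell,N)}\|.$$
Thus $H_b^+\ge c\,\varepsilon_0^kX$, where
$$X=\int v(gx)\,1\{g\text{ is }\varepsilon_0\text{-transverse at }x\}\,du^-(x).$$

By primitivity and Lemma 3.1(c), for a small fixed $\varepsilon_0$,
$$\mathbb EX\ge c\,u^-(K)\,v(K)-C\varepsilon_0|u||v|\ge c|u||v|.$$
By Lemma 3.1(a),
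$$\mathbb E[v(gx)v(gy)]\le\frac C{|x-y|^d}\,(v\otimes v)\{|x'-y'|\le\Lambda^\ell|x-y|\}\le\frac{C\,\mathcal J_{d-k}(v)}{|x-y|^k}.$$
Hence $\mathbb EX^2\le C\,\mathcal J_k(u)\,\mathcal J_{d-k}(v)\le C|u|^2|v|^2$. By the Paley–Zygmund inequality, $H_b^+\ge c|u||v|$ with probability at least some $c'>0$.

On the other hand, $Y_b^+\le C\int v(gx)\,du^+(x)$, so $\mathbb EY_b^+\le C|u||v|$. By Markov's inequality, $Y_b^+\le(2C/c')|u||v|$ outside an event of probability $c'/2$. This proves (5.5).

By (5.3), all increments of $\log Y_b^+$ and $\log Y_b^-$ are nonnegative. So (5.5) gives
$$\mathbb E\log\frac{Y^+_{b+1}Y^-_{b+1}}{Y_b^+Y_b^-}\ge c\,\gamma t\,\mathbb P(\mathcal B_b).$$
By (5.2), $\mathbb E\log Y_0^\pm\ge NP-o(N)$. Summing over $b$, we obtain a constant $c_1>0$ such that
$$\mathbb E\log(Y_N^+Y_N^-)\ge N(2P+c_1\gamma t)-o(N).\tag{5.6}$$

Compare (5.4) and (5.6). Let $N\to\infty$, divide by $t$, let $t\to0$, and then let $\varepsilon\to0$. We get $c_1\gamma\le\gamma^2$ for every $\gamma\in(0,1]$, which is false for $\gamma<c_1$. Proposition 5.1 is proved. ∎

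## 6. Proof of the auxiliary lemma

We prove Lemma 5.2. Let $(u_b)$ be a $\tau$-family with $\tau\le1$, and put $s_b=\log|u_b|$. The *frequency* of a sequence of events is the upper limit of the averages of their probabilities. We discard five sequences of events, each of frequency at most $1/50$.

The definitions and (3.1) give $|s_{b+1}-s_b|\le C$, $\mathbb Es_N\ge N(P-\tau)-o(N)$, and
$$u_b\le Ce^{\tau(b-a)}(F_{[a,b)})_*(w_{[a,b)}u_a)\qquad(a\le b).\tag{6.1}$$

*Step 1. Mass in a compact subset of $\mathcal C$.* With a constant $C$ independent of $A$,
$$|u_{b+1}|\le C\bigl(u_b(\mathcal C)+e^{-A}|u_b|\bigr).$$
So $s_{b+1}-s_b\le\log2C$ always, and $s_{b+1}-s_b\le\log2C-A$ when $u_b(\mathcal C)\le e^{-A}|u_b|$. The latter event therefore has frequency at most $(\log2C-P+1)/A$. Fix $A$ so large that this is at most $1/50$. From now on constants may depend on $A$.

By (6.1) and Lemma 3.1(b), $\mathbb E[u_b(U)/|u_b|]\le C\,\mathrm{vol}(U)$ for every Borel set $U$. Choose a compact $K\subset\mathcal C$ with $\mathrm{vol}(\mathcal C\setminus K)$ so small that $u_b(\mathcal C\setminus K)\le\frac12e^{-A}|u_b|$ with probability at least $49/50$. Outside the two discarded events, $u_b(K)\ge\frac12e^{-A}|u_b|$.

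*Step 2. The mass grows at nearly its mean rate before time $b$.* Since $P_k(2\psi)\le P_k(2\psi_0)<2P$, we can fix $\varepsilon>0$ with $P_k(2\psi)<2P-8\varepsilon$. For a large $m$ put $y_a=(s_{a+m}-s_a)/m-P$.

By (6.1) and Lemma 3.1(b), $e^{s_{a+m}-s_a}/Z_{[a+1,a+m)}$ has mean at most $Ce^{\tau m}$. Therefore
$$\mathbb Ey_a^+\le\mathbb E\bigl|m^{-1}\log Z_{[1,m)}-P\bigr|+\tau+C/m.$$
Also $\sum_{a<N}\mathbb Ey_a\ge-\tau N-o(N)$. By Lemma 3.2 we may fix $m$ large and $\tau\le\varepsilon$ small, independently of the family, so that
$$\limsup_N\frac1N\sum_{a<N}\mathbb E|y_a|\le\varepsilon/50.$$

By the one-sided maximal inequality, the number of $b\le N$ such that $\sum_{a=b-i}^{b-1}|y_a|>\varepsilon i$ for some $i\le b$ is at most $\varepsilon^{-1}\sum_{a<N}|y_a|$. Discard these $b$. Since $s_b-s_{b-i}=\sum_{a=b-i}^{b-1}(P+y_a)+O(m)$, the remaining $b$ satisfy
$$|u_{b-i}|\le Ce^{-(P-\varepsilon)i}|u_b|\qquad(0\le i\le b).\tag{6.2}$$

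*Step 3. The energy bound.* In Lemma 4.1 choose $L$ with $\mathbb E\log D_0\le L(2P-7\varepsilon)$, and take the corresponding $\delta$. Classify pairs of points at time $b$ by the largest $j\in[0,b/L]$ such that their backward orbits are $\delta$-close at the times $b-L,\dots,b-jL$. Let $\mathcal J_{b,j}$ be the contribution of class $j$ to $\mathcal J_k(u_b)$, and put $a=b-jL$.

If $a\ge L$, pairs of class $j$ are at least $\delta\Lambda^{-L}$ apart at time $a$. In this case let $\mu_j$ be the restriction of $u_a\otimes u_a$ to pairs that far apart. If $a<L$, the density of $u_a$ is at most $C|u_a|$, and we let $\mu_j=u_a\otimes u_a$. In both cases $\mu_j$ depends only on the letters before time $a$, and
$$\int|x-y|^{-k}\,d\mu_j\le C|u_a|^2.$$
By (6.1), and by Lemma 4.1 integrated against $\mu_j$,
$$\mathcal J_{b,j}=X_{b,j}\,|u_{b-jL}|^2\,e^{2\varepsilon jL}\prod_{i=1}^jD_{b-iL},\qquad\text{where }\ \mathbb EX_{b,j}\le C.$$

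The variables $D_{b-iL}$, $i\ge1$, are independent and identically distributed. By the strong law, there is $C_2$, independent of $b$, such that with probability at least $49/50$,
$$\prod_{i=1}^jD_{b-iL}\le C_2e^{(2P-6\varepsilon)jL}\quad\text{for all }j.$$
Combining this with (6.2) gives
$$\mathcal J_k(u_b)\le C|u_b|^2\sum_jX_{b,j}\,e^{-2\varepsilon jL}.$$
The last sum has bounded mean, so it is at most a constant with probability at least $49/50$. None of the constants depends on the family. ∎

## 7. Proof of Theorems 1 and 3 and the corollary

*Proof of Theorem 1(b,c).* Let $\psi_0$ be continuous and admissible and satisfy (1.1). Let $\rho,\rho'$ be ergodic equilibrium states carried by the same primitive set $\mathcal C$, and let $k\in J(\rho)\cap J(\rho')$. We show that $\rho=\rho'$.

Both measures have positive entropy, so $1\le k\le d-1$. Lemma 3.4 and the pressure formula give
$$\pi(\psi_0)\le P_k(\psi_A)\le P_k(\psi_0)\le\pi(\psi_0).$$
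Moreover
$$P_k(2\psi_0)\le\pi(2\psi_0)\le\pi(\psi_0)+\max_{\mu\in\mathcal I}\mu(\psi_0)<2\pi(\psi_0).$$
So (5.1) holds. By Lemma 3.4 again,
$$P_k(\psi_A+t\varphi)\ge P_k(\psi_A)+t\rho(\varphi)$$
for all real $t$ and all continuous admissible $\varphi$, and likewise for $\rho'$. Proposition 5.1 gives $\rho(\varphi)=\rho'(\varphi)$. Hence $\rho=\rho'$.

Taking $\mathcal C=M$ proves (c). For (b), take $p$ and $\mathcal C_1,\dots,\mathcal C_r$ from Lemma 3.5. The potential $S_p\psi_0$ is admissible for the $p$th iterate and satisfies (1.1) there. Each ergodic equilibrium state of $\psi_0$ is the $\Theta$-average of a $\Theta^p$-ergodic equilibrium state of $S_p\psi_0$, whose marginal is $\mathbb P$ because $\theta^p$ is ergodic. By the argument above there are at most $r(d-1)$ of the latter. ∎

*Proof of Corollary 1.1.* If $d=2$, apply Theorem 1(c). In the symplectic case the Lyapunov spectrum is symmetric, so $d/2$ belongs to every index set. In both cases there is exactly one ergodic equilibrium state. Almost every ergodic component of an equilibrium state is again one, which gives uniqueness. ∎

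*Proof of Theorem 3.* *Step 1. The upper bound.* Let $\rho\in\mathcal I$. Fix $k$, a continuous admissible $\psi$, $\varepsilon>0$ and a large $m$. The open set
$$G=\bigl\{\mu:\mu\bigl(\psi+m^{-1}\log\|\wedge^kDF^m_\omega\|\bigr)>\rho(\psi)+\lambda_{(k)}(\rho)-\varepsilon\bigr\}$$
contains $\rho$. Suppose $\mathcal E_n(\omega,x)\in G$. Then for some $r\in[0,m)$, the product of the weights $w_{[r+im,r+(i+1)m)}$ along the orbit, over the blocks contained in $[0,n)$, is at least
$$\exp\bigl(n(\rho(\psi)+\lambda_{(k)}(\rho)-\varepsilon-C/m)-C_m\bigr).$$

By (3.2), Markov's inequality, the Borel–Cantelli lemma and the strong law, the integral of each such product almost surely has upper growth rate at most $(\mathbb E\log Z_{[0,m)}+C)/m$. For large $m$, the upper growth rate of $\mathrm{vol}\{\mathcal E_n\in G\}$ is therefore at most
$$P_k(\psi)-\rho(\psi)-\lambda_{(k)}(\rho)+2\varepsilon.$$
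Optimize over $k$ and over $\psi$ in a countable dense set. By Proposition 4.2, some neighborhood of $\rho$ has upper rate at most $-I(\rho)+3\varepsilon$. The exceptional null set does not depend on $\rho$.

If $\omega$ is generic for $\mathbb P$, all limit points of empirical measures $\mathcal E_n(\omega,x_n)$ lie in $\mathcal I$. So every $\rho\notin\mathcal I$ has a neighborhood that is eventually missed. A finite cover of the compact set $K$ gives the upper bound.

*Step 2. Reduction of the lower bound.* Since the topology has a countable base, it suffices to treat one $\rho$ and one neighborhood $G$. Let $k$ be a common index of the ergodic components of $\rho$. By submultiplicativity, if $G$ is small and $n$ is large, then $\|\wedge^kDF^n_\omega\|\le e^{n(\lambda_{(k)}(\rho)+\varepsilon)}$ on $\{\mathcal E_n\in G\}$. So it is enough to prove that almost surely
$$\liminf_n\frac1n\log\int_{\{\mathcal E_n\in G\}}\|\wedge^kDF^n_\omega\|\,dx\ge h(\rho).\tag{7.1}$$

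For ergodic $\rho$ this is Lemma 3.4. Let $\rho\in\mathcal I_+$. By approximating its ergodic decomposition, we may assume that $\rho=\sum_{i=1}^qa_i\rho_i$, with $q\ge2$ and $a_i>0$. Here the $\rho_i$ are distinct and ergodic, $k\in J(\rho_i)$, and $h_i=h(\rho_i)>0$. Fix $\varepsilon<\frac14\min(1,h_1,\dots,h_q)$.

*Step 3. A family of potentials.* For a probability vector $b$, put $\rho_b=\sum b_i\rho_i$. Choose finitely many continuous admissible functions $g_l$ with $|g_l|\le1$, and $\eta>0$. Call two measures *close* if their integrals of each $g_l$ differ by at most $4\eta$. By compactness, upper semicontinuity of $e_k$ and Proposition 4.2, we can arrange that

- no two of the $\rho_i$ are close;
- every measure close to $\rho$ lies in $G$;
- $e_k(\mu)\le\sum b_ih_i+\varepsilon$ whenever $\mu\in\mathcal I$ is close to $\rho_b$.

Let $\chi_i$ be the truncation to $[0,1]$ of
$$2-\eta^{-1}\max_l|m^{-1}S_mg_l-\rho_i(g_l)|.$$
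These functions are continuous and admissible, their supports are disjoint, and $\rho_i(\chi_i)\to1$ as $m\to\infty$. Put $\chi_0=1-\sum_i\chi_i$. If $\mu\in\mathcal I$ and $\mu(\chi_0)\le\eta$, then $\mu$ is close to $\rho_b$, where $b_i=\mu(\chi_i)/(1-\mu(\chi_0))$.

On the compact set $\Sigma=\{\sigma\in\mathbb R^q:\sum a_i\sigma_i=0,\ \max_i\sigma_i\le1\}$ define
$$\Psi_\sigma=\sum_i(\sigma_i-h_i)\chi_i-A\chi_0.$$
We choose $A$ large, and then $m$ so large that $\rho_i(\Psi_\sigma)\ge\sigma_i-h_i-\varepsilon$ on $\Sigma$. By Lemma 3.4,
$$P_k(\Psi_\sigma)\ge\max_i\sigma_i-\varepsilon,\tag{7.2}$$
and $P_k(2\Psi_\sigma)\ge-C$, with $C$ independent of $A$ and $m$.

Let $\mu$ be a tangent at $s\Psi_\sigma$, where $s\in\{1,2\}$. Since $e_k\le P_k(0)$, Lemma 3.3 gives $\mu(\chi_0)\le C/A$. For large $A$ it follows that
$$P_k(s\Psi_\sigma)\le\sum_ib_i\bigl(h_i+s(\sigma_i-h_i)\bigr)+2\varepsilon.$$
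Thus
$$P_k(\Psi_\sigma)\le\max_i\sigma_i+2\varepsilon,\qquad P_k(2\Psi_\sigma)\le2\max_i\sigma_i-\min_ih_i+2\varepsilon<2P_k(\Psi_\sigma).$$
By Theorem 2, $P_k$ is differentiable at every $\Psi_\sigma$ with $\sigma\in\Sigma$.

*Step 4. Conclusion.* The function $\sigma\mapsto P_k(\Psi_\sigma)$ is at most $2\varepsilon$ at $0$ and at least $1-\varepsilon$ on the relative boundary of $\Sigma$. So it has a minimum at a relative interior point $\sigma$. Let $\mu$ be the tangent at $\Psi=\Psi_\sigma$.

The derivative vanishes in all directions orthogonal to $a$, so $(\mu(\chi_i))_i$ is proportional to $a$. Hence $\mu$ is close to $\rho$ and lies in $G$. By (7.2), and since $\max_i\sigma_i\ge0$,
$$P_k(\Psi)-\mu(\Psi)\ge-\varepsilon+(1-\mu(\chi_0))\sum_ia_ih_i\ge h(\rho)-2\varepsilon$$
for large $A$.

Let $g$ be continuous and $\beta>0$. By differentiability, $P_k(\Psi+tg)-t(\mu(g)+\beta)<P_k(\Psi)$ for small $t>0$. So the set $\{\mathcal E_n(g)\ge\mu(g)+\beta\}$ almost surely carries an exponentially small part of $Z_{[0,n)}(\Psi)$. Therefore, for every neighborhood $G'$ of $\mu$, the integral of $w^\Psi_{[0,n)}$ over $\{\mathcal E_n\in G'\}$ has growth rate $P_k(\Psi)$.

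Choose $G'\subset G$ on which the integral of $\Psi$ is within $\varepsilon$ of $\mu(\Psi)$. Then the left side of (7.1) is at least $h(\rho)-3\varepsilon$. Let $\varepsilon\to0$. ∎
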